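\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\dtw}{\operatorname{dtw}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\sync}{\operatorname{sync}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}

\title{Dynamic Time Warping Over an Arbitrary Metric: The Optimal
Deterministic Tradeoff Between Time and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic time warping distance (DTW) compares two sequences that may
advance at different speeds. The best known approximation algorithm,
due to Kuszmaul, achieves a factor of $O(n^\epsilon)$ in time
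$\tilde O(n^{2-\epsilon})$ for strings over a well-separated tree metric.

We double the saving in the exponent and remove the restrictions on the
metric. For $0<\epsilon\le 1/2$, we give a deterministic
$n^\epsilon$-approximation that runs in time $n^{2-2\epsilon+o(1)}$ over
any metric space, given only a distance oracle. In particular, a
$\sqrt n$-approximation takes almost linear time. The same bounds hold
for edit distance over an arbitrary metric.

The exponent $2-2\epsilon$ is optimal for deterministic algorithms with
oracle access, unconditionally and for every $\epsilon$ in this range.
For strings over four letters, we also show that a deterministic exponent
below $2-3\epsilon$ would refute the Gap Block Disjointness hypothesis.
The previous threshold, due to Wang, was $2-6\epsilon$.
\end{abstract}

\section{Introduction}

To compute the dynamic time warping distance (DTW) of two strings, one
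stretches both by repeating letters until they have the same length, and
minimizes the total distance between the letters that face each other.
For strings of length $n$, dynamic programming does this in time
$O(n^2)$. No algorithm runs in time $O(n^{2-\delta})$ for a constant
$\delta>0$ unless the Strong Exponential Time Hypothesis fails
\cite{ABW,BK}.

Kuszmaul \cite{Kus} showed that approximation gets around this barrier.
He first gave an exact $O(n\cdot\dtw(x,y))$-time algorithm for metrics
whose nonzero distances are at least one. From it he derived an
$O(n^\epsilon)$-approximation in time $\tilde O(n^{2-\epsilon})$ over
well-separated tree metrics of polynomial size, logarithmic depth and at
most exponential aspect ratio. Other finite metrics are handled through
random tree embeddings, whose construction generally takes time quadratic
in the size of the alphabet. To our knowledge this tradeoff has not been
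improved. Two recent papers limit how it could be.
\begin{itemize}
\item \textbf{The Low-Distance Regime:} Boneh, Golan and Kociumaka
\cite{BGK} prove that deciding whether $\dtw(x,y)\le k$ requires time
$n^{1-o(1)}k$ under the Orthogonal Vectors Hypothesis. Unit-cost edit
distance has an $O(n+k^2)$-time algorithm \cite{LV}, which yields a
$\sqrt n$-approximation in linear time. That route is closed for DTW.
\item \textbf{Hardness of Approximation:} Wang \cite{Wang} proves that,
under the Gap Block Disjointness hypothesis of Abboud and Backurs
\cite{AB}, no deterministic $n^\epsilon$-approximation runs in time
$O(n^{2-\delta})$ with $6\epsilon<\delta<1$, even over three letters.
This leaves a factor of six between the saving that is known and the
saving that is ruled out.
\end{itemize}
This paper improves both the algorithm and the lower bound, and
determines the deterministic tradeoff for arbitrary metrics.

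\paragraph*{Approximating DTW Over an Arbitrary Metric (Sections
\ref{secarc}--\ref{secmain})}
For every $\alpha\ge1$, we compute an $\alpha$-approximation of
$\dtw(x,y)$ deterministically in time $(n+n^2/\alpha^2)\cdot n^{o(1)}$.
The algorithm only evaluates distances between letters. It needs no
embedding into trees and no bound on the aspect ratio. An analogous step
from $n^2/\alpha$ to $n^2/\alpha^2$ is known for the discrete Fr\'echet
distance in Euclidean space of fixed dimension \cite{BM,CR}.

Kuszmaul confines a cheap alignment to a band by counting runs of equal
letters. In a general metric we measure \emph{arc length} instead: two
prefixes aligned at cost $c$ have arc lengths within $2c$ of each other.
(Prefix masses play a similar role for weighted edit distance
\cite{MTW}.) Moreover, traversing two strings of length $w$ at the same
speed gives an $O(w)$-approximation of their DTW. We therefore cut the
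strings into windows of about $\alpha$ letters and, in the manner of
\cite{CDGKS}, look for a shortest path in a graph of window comparisons.
The graph has $O(n^2/\alpha^2)$ vertices.

The remaining difficulty is to perform each comparison in amortized time
$n^{o(1)}$. Hashing and suffix trees do not apply, since letters need
only be close to one another. We adapt the witnesses and duels of Vishkin
\cite{Vis} to metric spaces. Closeness is not transitive, and we limit
the accumulation of error with a shallow tournament, an idea familiar
from selection with imprecise comparisons \cite{AFHN}.

\paragraph*{Approximating Edit Distance Over an Arbitrary Metric (Section
\ref{secmain})}
By a reduction from \cite{Kus}, the same bounds hold for edit distance
with metric costs. For that problem, \cite{Kus} gave a randomized
$O(n^\epsilon)$-approximation in time $\tilde O(n^{2-\epsilon})$.
Randomized constant-factor approximations in strongly subquadratic time
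were found recently \cite{MTW,DKK,Gor}, the fastest taking time
$\tilde O(n^{1.6})$. Our algorithm is deterministic, and it is faster
than these once a factor $n^\epsilon$ with $\epsilon>1/5$ is acceptable.

\paragraph*{A Matching Lower Bound (Section \ref{secoracle})}
Every deterministic $\alpha$-approximation for either problem must
evaluate $\Omega(n^2/\alpha^2)$ distances. Thus, for each
$0<\epsilon\le1/2$, the deterministic complexity of
$n^\epsilon$-approximation over an arbitrary metric is
$n^{2-2\epsilon+o(1)}$. The proof is a short adversary argument.
Gorbachev \cite{Gor} has already shown that deterministic constant-factor
approximation of metric edit distance is impossible in subquadratic time
in this model, and our bound is a quantitative version of that statement.

\paragraph*{A Conditional Lower Bound Over Four Letters (Section
\ref{secgbd})}
Oracle bounds say nothing about a fixed alphabet. For four letters we
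strengthen Wang's bound from $\delta>6\epsilon$ to $\delta>3\epsilon$,
under the same hypothesis. The best deterministic saving in the exponent
then lies between $2\epsilon$ and $3\epsilon$, so the factor of six
shrinks to $3/2$.

We do not close this last gap. Also, both of our lower bounds concern
deterministic algorithms only. Whether randomization can beat the
exponent $2-2\epsilon$ for DTW remains open.

\section{Preliminaries}

This section fixes the definitions and the model of computation.

\paragraph*{Dynamic Time Warping Distance}
Let $x$ and $y$ be nonempty strings over a metric space $(\Sigma,d)$. We
write $x[i:i']$ for $x_i\cdots x_{i'}$. A \emph{cell} is a pair $(i,j)$
of indices into $x$ and $y$, and cells are ordered coordinatewise.

\begin{defn}
A \emph{warping path} is a sequence of cells from $(1,1)$ to $(|x|,|y|)$
in which each step adds $(1,0)$, $(0,1)$ or $(1,1)$. Its \emph{cost} is
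the sum of $d(x_i,y_j)$ over its cells. The minimum cost of a warping
path is $\dtw(x,y)$.
\end{defn}

An \emph{$\alpha$-approximation} is a number between $\dtw(x,y)$ and
$\alpha\dtw(x,y)$. Evaluating $d$, and adding, multiplying, dividing or
comparing two reals, takes constant time. We only round numbers of
polynomial magnitude, which can be done by binary search. Logarithms are
to base two, and $O^*(\cdot)$ hides a factor of
$2^{O(\log^{2/3}n)}=n^{o(1)}$.

\paragraph*{Earth Mover's Distance}
We need points that lie between two letters. For finitely supported
probability distributions $\mu,\nu$ on $\Sigma$, let $\rho(\mu,\nu)$ be
the minimum expected distance under a coupling of $\mu$ and $\nu$. We
identify a letter with the point mass at it. The function $\rho$ is a
metric, and $\rho(a,\mu)=\sum_z\mu(z)d(a,z)$ for a letter $a$. Mixing
couplings shows that, for $0\le\lambda\le1$,
\begin{equation}\label{eqconvex}
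\rho\big((1-\lambda)\mu+\lambda\mu',\,(1-\lambda)\nu+\lambda\nu'\big)
\le(1-\lambda)\rho(\mu,\nu)+\lambda\rho(\mu',\nu').
\end{equation}
Our distributions are supported on at most two letters. The couplings of
two such distributions form a line segment, so $\rho$ can be evaluated in
constant time.

\section{Comparing Strings by Arc Length}\label{secarc}

In this section we show that traversing two strings at the same speed
approximates their DTW within a factor linear in their lengths.

\begin{defn}
For a string $u$, the \emph{position} of index $i$ is
$a_i=\sum_{t<i}d(u_t,u_{t+1})$, and $\len(u)=a_{|u|}$. The \emph{curve}
of $u$ is given by
\[
\gamma_u\big((1-\lambda)a_i+\lambda a_{i+1}\big)
=(1-\lambda)u_i+\lambda u_{i+1}\qquad(0\le\lambda\le1),
\]
and by $\gamma_u(\tau)=u_{|u|}$ for $\tau\ge\len(u)$. For strings $u,v$,
let $\sync(u,v)=\sup_{\tau\ge0}\rho(\gamma_u(\tau),\gamma_v(\tau))$.
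\end{defn}

Every curve is $1$-Lipschitz with respect to $\rho$. When two strings are
compared, $a_i$ denotes positions in the first and $b_j$ positions in the
second. The \emph{offset} of a cell $p=(i,j)$ is $o(p)=a_i-b_j$.

\begin{lem}\label{lemband}
Suppose that a warping path for $u$ and $v$ has cost $c$. Then
$|o(p)|\le2c$ for each of its cells $p$. In particular,
$|\len(u)-\len(v)|\le 2c$. Moreover, $\sync(u,v)\le3c$.
\end{lem}
\begin{proof}
The first cell has offset zero. A step from $(i,j)$ to $(i',j')$ changes
the offset by $d(u_i,u_{i'})-d(v_j,v_{j'})$, which is at most
$d(u_i,v_j)+d(u_{i'},v_{j'})$ in absolute value. Summing over the steps
counts each cell at most twice, so $|o(p)|\le2c$.

Now let $\tau\le\len(u)$. There are equal or consecutive cells $(i,j)$,
$(i',j')$ of the path and $\lambda\in[0,1]$ with
$\tau=(1-\lambda)a_i+\lambda a_{i'}$. Set
$\tau'=(1-\lambda)b_j+\lambda b_{j'}$. Then
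$\rho(\gamma_u(\tau),\gamma_v(\tau'))\le c$ by \eqref{eqconvex}, and
$|\tau-\tau'|\le2c$. Hence $\rho(\gamma_u(\tau),\gamma_v(\tau))\le3c$.
The case $\tau\le\len(v)$ is symmetric, and beyond the larger length both
curves are constant.
\end{proof}

\begin{lem}\label{lemsync}
In time $O(|u|+|v|)$ one can find a warping path for $u$ and $v$ of cost
at most $2(|u|+|v|)\sync(u,v)$.
\end{lem}
\begin{proof}
Suppose first that neither string has two equal adjacent letters, so that
positions are strictly increasing. Let each $i$ choose a cell $(i,j)$
minimizing $|a_i-b_j|$, and let each $j$ do the same. These cells can be
found by merging the two lists of positions.

No two chosen cells cross. Indeed, if $i<i'$ and $j>j'$, then the offsets
of $(i,j')$ and $(i',j)$ lie strictly between those of $(i,j)$ and
$(i',j')$. Whichever of the latter two cells has the larger absolute
offset is therefore chosen by neither of its indices. The chosen cells
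thus form a chain that meets every row and column, which is a warping
path.

If $i$ chooses $(i,j)$, then $\gamma_v(a_i)$ puts mass at least $1/2$ on
$v_j$. So
\[
d(u_i,v_j)\le2\rho(u_i,\gamma_v(a_i))\le2\sync(u,v).
\]
The same holds if $j$ chooses the cell.

For general strings, collapse each run of equal letters, which does not
change the curves. Construct the path above and expand it through the
corresponding pairs of runs. Every cell still costs at most
$2\sync(u,v)$, and a warping path has fewer than $|u|+|v|$ cells.
\end{proof}

For strings of length at most $n$, the two lemmas already give a
$12n$-approximation in linear time.

\section{Pattern Matching Over an Arbitrary Metric}\label{secmatch}

In this section we compare two curves under many shifts at once, spending
amortized time $O^*(1)$ per shift.

\begin{prop}\label{propmatch}
Let $u,v$ be strings of at most $w+1$ letters, where $1\le w\le n$, and
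suppose that all distances are at most $n^{O(1)}$. Put
$\ell=\lfloor\len(u)\rfloor$ and $\ell'=\lfloor\len(v)\rfloor$. For an
integer $s\in[0,\ell']$, let $L(s)=\min(\ell,\ell'-s)$ and
\[
E(s)=\max_{t\in\{0,\dots,L(s)\}}\rho\big(\gamma_u(t),\gamma_v(t+s)\big).
\]
Given an interval $S\subseteq[0,\ell']$ of $O(n)$ integers, one can
deterministically compute numbers $\tilde E(s)$ with
\[
E(s)\le\tilde E(s)\le2C\,(E(s)+1)\qquad\text{for all }s\in S
\]
in time $O^*(|S|+\min(w,\ell+1))$. Here $C=O^*(1)$ depends only on $n$.
\end{prop}

We first treat sequences $U,V$ of points in any metric space, indexed by
intervals of integers. A \emph{probe} evaluates one distance. A
\emph{scan} takes a shift $s$ and an interval of indices $t$, and finds a
$t$ maximizing $\rho(U[t],V[t+s])$. We also allow scans of $U$ against
itself. The next lemma assumes that there is a margin on both sides of
the interval to be compared.

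\begin{lem}\label{lemduel}
Let $\beta\ge2$ and $h\ge0$ be integers, and set $R=\beta^h$ and
$C_h=2^{h(h+3)/2}$. Let $S$ be an interval of at most $R$ shifts, let $J$
be an interval of indices, and let $J^+$ be $J$ extended by $2R$ indices
on each side. Suppose that $U$ is defined on $J^+$ and $V$ on $J^++S$.
Given $r>0$, one can do one of the following for each $s\in S$:
\begin{itemize}
\item find a \emph{witness}, meaning an index $t\in J^+$ with
$\rho(U[t],V[t+s])>r$; or
\item declare $s$ \emph{close}, with the guarantee that
$\rho(U[t],V[t+s])\le C_hr$ for all $t\in J$.
\end{itemize}
This takes $O(\beta R)$ probes and other operations, together with at
most $h\beta+1$ scans over subintervals of $J^+$.
\end{lem}
\begin{proof}
We use induction on $h$. For $h=0$ a single scan suffices. Let $h\ge1$,
let $R'=R/\beta$, and let $J'$ be $J$ extended by $R'$ on each side.
Apply the lemma for $h-1$ to $U$ against itself, with interval $J'$,
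shifts $0,\dots,R'-1$ and threshold $2r$. This call only reads indices
within $4R'\le2R$ of $J$. Put $\theta=2C_{h-1}r$.

Split $S$ into at most $\beta$ intervals of at most $R'$ shifts, and
treat each such interval $G$ separately. For $s,s'\in G$ define
\[
\Delta(s,s')=\max_{z\in J+G}\rho\big(U[z-s],U[z-s']\big).
\]
All indices in this expression lie in $J'$, and $\Delta$ satisfies the
triangle inequality. Call a shift \emph{alive} if we have not yet found a
witness for it.

A \emph{duel} between alive shifts $s<s'$ in $G$ looks up the result of
the recursive call for $\delta=s'-s$. If $\delta$ was declared close,
then $\Delta(s,s')\le\theta$, and we say that the duel \emph{links} $s$
and $s'$. Otherwise we have an index $t$ with
$\rho(U[t],U[t+\delta])>2r$. The point $V[t+s']=V[t+\delta+s]$ is then at
distance more than $r$ from $U[t]$ or from $U[t+\delta]$. So two probes
give a witness for $s'$ or for $s$.

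We arrange duels in rounds $g=1,\dots,h-1$. In round $g$, the interval
$G$ is divided into blocks of $\beta^g$ consecutive shifts, each made of
at most $\beta$ blocks of the previous round. The blocks of round zero
are single shifts. For every pair of sub-blocks of a block, we repeatedly
duel an alive shift of one against an alive shift of the other. We stop
when a duel produces a link or one of the two sub-blocks has no alive
shift.

After round $g$, any two alive shifts in the same block satisfy
$\Delta\le(2^g-1)\theta$. This is clear for $g=0$, and follows by
induction if the shifts share a sub-block. If they do not, then neither
sub-block was exhausted. So the two sub-blocks were linked through shifts
that were alive at the start of the round. The triangle inequality gives
$\Delta\le2(2^{g-1}-1)\theta+\theta$, as claimed.

At the end, any two alive shifts in $G$ satisfy $\Delta\le\Theta$, where
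$\Theta=(2^{h-1}-1)\theta$. If there is an alive shift $s^*$, use one
scan to find $z\in J+G$ maximizing $\rho(U[z-s^*],V[z])$. If the maximum
exceeds $r+\Theta$, then $z-s$ is a witness for every alive shift $s$.
Otherwise every alive $s$ satisfies
\[
\rho(U[t],V[t+s])\le r+2\Theta\le2^{h+1}C_{h-1}r=C_hr
\qquad\text{for all }t\in J,
\]
and we declare it close.

At most $R$ duels produce a witness. Round $g$ has at most
$\beta^{h-g}$ blocks over all the intervals $G$, and each block produces
at most $\beta^2$ links. So there are $O(\beta R)$ duels and at most
$\beta$ scans outside the recursive call. The stated bounds follow.
\end{proof}

To do without the margins, we apply the lemma to smaller ranges of shifts
as we approach the ends of the overlap.

\begin{proof}[Proof of Proposition \ref{propmatch}]
Set $U[t]=\gamma_u(t)$ and $V[t]=\gamma_v(t)$. A probe takes time
$O(\log n)$ by binary search. A scan over $\lambda$ indices needs only
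$O(\min(\lambda,w))$ probes. Indeed, its interval splits into $O(w)$
pieces on which both curves are affine. On each piece the distance is
convex by \eqref{eqconvex}, so it is maximized at the first or last
integer.

Let $\beta=2^{\lceil\log^{2/3}n\rceil}$, and let $h$ be minimal with
$\beta^h\ge|S|$. Then $h=O(\log^{1/3}n)$, so $C_h\le C$ for some
$C=O^*(1)$. We describe a test with threshold $r$ that accepts $s$ if
$E(s)\le r$ and rejects it if $E(s)>Cr$.

For each $g\in\{0,\dots,h\}$, put $\lambda=\beta^g$ and split $S$ into
$\lceil|S|/\lambda\rceil$ intervals of at most $\lambda$ shifts. For each
such interval $G$, let $L_G=\min_{s\in G}L(s)$ and consider the indices
\[
2\lambda\le t\le L_G-2\lambda .
\]
If $g<h$, keep only those within $3\beta\lambda$ of $0$ or of $L_G$. The
remaining indices form at most two intervals. Apply Lemma \ref{lemduel}
to each of them, with shifts $G$ and $R=\lambda$. The extended intervals
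lie in $[0,L_G]$, so the calls are valid, and a witness for $s$ shows
that $E(s)>r$. In addition, for each $s$ we probe the first three and the
last three indices of $[0,L(s)]$. We reject $s$ if any call or probe
finds a witness for it.

Suppose that $s$ is accepted, and let $t\in[0,L(s)]$. Put
$\mu=\min(t,L(s)-t)$. If $\mu<3$, then $t$ was probed directly. Otherwise
take the largest $g\le h$ with $3\beta^g\le\mu$, let $\lambda=\beta^g$,
and let $G$ be the interval containing $s$. Since
$L(s)-\lambda<L_G\le L(s)$, we have $2\lambda\le t\le L_G-2\lambda$. If
$g<h$, then $\mu<3\beta\lambda$, so $t$ was kept. In every case
$\rho(U[t],V[t+s])\le Cr$. Thus the test is correct.

For $g<h$ there are $O(|S|/\lambda)$ calls, each using
$O(h\beta^2\lambda)$ probes and other operations. For $g=h$ there is at
most one call, using $O(\beta^2|S|+(h\beta+1)\min(w,\ell+1))$ of them.
The test therefore takes time $O^*(|S|+\min(w,\ell+1))$.

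Run the test for $r=1,2,4,\dots$ until $r$ exceeds the bound on the
distances, which takes $O(\log n)$ runs. Let $\tilde E(s)=Cr$ for the
first $r$ at which $s$ is accepted. Then $E(s)\le\tilde E(s)$ and
$r\le2(E(s)+1)$.
\end{proof}

\section{Approximating DTW Over an Arbitrary Metric}\label{secmain}

We are now in a position to prove the main theorem.

\begin{thm}\label{thmmain}
Let $x,y$ be strings of length at most $n$ over an arbitrary metric
space, and let $\alpha\ge1$. A deterministic algorithm finds a warping
path of cost at most $\alpha\dtw(x,y)$ in time
\[
\left(n+\frac{n^2}{\alpha^2}\right)\cdot2^{O(\log^{2/3}n)} .
\]
In particular, for $0<\epsilon\le1/2$ it computes an
$n^\epsilon$-approximation in time $n^{2-2\epsilon+o(1)}$.
\end{thm}

Before the proof, we record the consequence for edit distance. Let
$(\Sigma\cup\{\emptyset\},d)$ be a metric space, and let $\ed$ be the
edit distance in which substituting $l'$ for $l$ costs $d(l,l')$ and
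inserting or deleting $l$ costs $d(l,\emptyset)$. For $x,y\in\Sigma^n$,
Kuszmaul \cite[Section 5]{Kus} proves that $\ed(x,y)$ equals the DTW of
$\emptyset x_1\emptyset\cdots\emptyset x_n\emptyset$ and
$\emptyset y_1\emptyset\cdots\emptyset y_n\emptyset$. This gives the
following.

\begin{cor}
For $x,y\in\Sigma^n$ and any metric costs, an $\alpha$-approximation of
$\ed(x,y)$ can be computed deterministically in time
$O^*(n+n^2/\alpha^2)$.
\end{cor}

Fix an integer $w$ with $1\le w\le\sqrt n$, and let
$m=\lceil n/w\rceil$. Note that $w\le m$ and $n\le m^2$. Until the proof
of Theorem \ref{thmmain}, we assume that all distances are at most
$n^{O(1)}$ and that $x$ and $y$ are not both single letters. Our goal is
to find a path of cost $O(Cwm)$ whenever $\dtw(x,y)\le m$, where $C$ is
as in Proposition \ref{propmatch}.

The \emph{breakpoints} of $x$ are the indices $1,1+w,1+2w,\dots$ below
$|x|$, together with $|x|$. A \emph{window} runs from a breakpoint up to,
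but not including, the next one. The last window is $\{|x|\}$, and there
are at most $m+1$ windows. Let $i^+$ be the first breakpoint after $i$,
with $|x|^+=|x|$. The \emph{representative} of $i$ is the smallest index
$\bar\imath$ in the window of $i$ with
$\lfloor a_{\bar\imath}\rfloor=\lfloor a_i\rfloor$. The map
$i\mapsto\bar\imath$ is nondecreasing, fixes the breakpoints, and lowers
positions by less than one. We make the same definitions for $y$. A
\emph{box} is the product of a window of $x$ and a window of $y$.

\begin{defn}
A \emph{portal} is a cell $p=(i,j)$ such that $i$ and $j$ are
representatives, at least one of them is a breakpoint, and
$|o(p)|\le2m+1$. Its \emph{discrepancy} is
\[
D(p)=\max\big\{\rho(\gamma_x(a_i+\tau),\gamma_y(b_j+\tau)) :
0\le\tau\le\min(a_{i^+}-a_i,\ b_{j^+}-b_j)\big\}.
\]
\end{defn}

Each representative $j$ either begins a window or has a new value of
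$\lfloor b_j\rfloor$. So each breakpoint of $x$ lies in $O(m)$ portals,
and likewise for $y$. There are therefore $O(m^2)$ portals, and binary
search lists them in time $\tilde O(m^2)$.

\begin{lem}\label{lemestimate}
In time $O^*(m^2)$ one can compute, for all portals $p$, numbers
$\tilde D(p)$ with $D(p)\le\tilde D(p)\le9C(D(p)+1)$.
\end{lem}
\begin{proof}
Consider a box that contains a portal, and let $(i_0,j_0)$ be its first
cell. Let $u=x[i_0:i_0^+]$ and $v=y[j_0:j_0^+]$. We treat the portals
$p=(i_0,j)$ of the box. The portals $(i,j_0)$ are symmetric.

Put $\sigma=b_j-b_{j_0}$ and $s=\lfloor\sigma\rfloor$, and let $E$ be as
in Proposition \ref{propmatch}. Replacing $\tau$ by $\lfloor\tau\rfloor$
and $\sigma$ by $s$ moves the point on $\gamma_u$ by at most $1$ and the
point on $\gamma_v$ by at most $2$. Hence $D(p)\le E(s)+3$. Conversely,
given $t\le L(s)$, taking $\tau=\min(t,\len(v)-\sigma)$ moves each point
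by at most $1$, so $E(s)\le D(p)+2$. We may therefore take
$\tilde D(p)=\tilde E(s)+3$.

The required shifts lie in an interval of $O(\min(\len(v),m)+1)$
integers. Since $w\le m$, the time spent on the box is
\[
O^*\big(1+\min(\len(u)+\len(v),\,m)\big).
\]
There are $O(m^2)$ boxes, so it remains to show that the minima sum to
$O(m^2)$.

Associate with the box the rectangle
$[a_{i_0},a_{i_0^+}]\times[b_{j_0},b_{j_0^+}]$. On this rectangle, the
difference of the two coordinates ranges over an interval of length
$\len(u)+\len(v)$. That interval contains the offset of a portal, so its
intersection with $[-3m-1,3m+1]$ has length at least
$\min(\len(u)+\len(v),m)$. On the other hand, for all but finitely many
reals $\omega$, the line on which the difference equals $\omega$ contains
no corner of a rectangle. The rectangles it meets then belong to a
monotone chain of boxes, so there are at most $2m+1$ of them. Integrating
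over $\omega\in[-3m-1,3m+1]$ bounds the sum by $(6m+2)(2m+1)$.
\end{proof}

Define a directed graph on the portals as follows. There is an edge from
$p=(i,j)$ to $q$ if $p\le q\le(i^+,j^+)$ and $q$ is not in the box of
$p$. The weight of this edge is
\[
W(p,q)=\tilde D(p)+|o(p)-o(q)|.
\]
A \emph{route} is a path in this graph from $(1,1)$ to $(|x|,|y|)$. The
next three lemmas show that light routes give cheap warping paths, that a
light route exists, and that it can be found quickly.

\begin{lem}\label{lemsound}
A route of weight $W$ can be converted in time $O(n)$ into a warping path
of cost at most $8wW$.
\end{lem}
\begin{proof}
Consider an edge from $p=(i,j)$ to $q=(i',j')$, and let $u=x[i:i']$ and
$v=y[j:j']$. For $\tau\le\min(\len(u),\len(v))$, the curves $\gamma_u$
and $\gamma_v$ are within $D(p)$ of each other. After that, one curve has
stopped and the other travels a further
$|\len(u)-\len(v)|=|o(p)-o(q)|$. Thus $\sync(u,v)\le W(p,q)$. Both
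strings have at most $w+1\le2w$ letters, so Lemma \ref{lemsync} connects
$p$ to $q$ at cost at most $8wW(p,q)$. Concatenate these paths.
\end{proof}

\begin{lem}\label{lemcomplete}
If $\dtw(x,y)\le m$, then there is a route of weight $O(Cm)$.
\end{lem}
\begin{proof}
Take an optimal warping path, and list its first cell in each box that it
visits. The list begins with $(1,1)$, ends with $(|x|,|y|)$, and has at
most $2m+1$ entries. Each listed cell has a breakpoint as a coordinate,
and its offset is at most $2m$ in absolute value by Lemma \ref{lemband}.
Replace both coordinates of each listed cell by their representatives.
This preserves boxes, breakpoints and order, and changes offsets by less
than one. The result is therefore a route.

Let $(i,j)$ and $(i',j')$ be consecutive listed cells, and let
$p=(\bar\imath,\bar\jmath)$ and $q$ be their replacements. Let $c$ be the
cost of the optimal path between the two listed cells, counting both.
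Put $u=x[i:i']$ and $v=y[j:j']$. Lemma \ref{lemband} gives
\[
\sync(u,v)\le3c,\qquad|\len(u)-\len(v)|\le2c,\qquad
|o(p)-o(q)|\le2c+2 .
\]
The cell $(i',j')$ lies in a new box, so by symmetry we may assume that
$i'=i^+$. Let $\tau$ be in the range that defines $D(p)$. Then
$a_{\bar\imath}+\tau\le a_{i'}$, and hence
$\tau\le\len(u)+1\le\len(v)+2c+1$. It follows that
\[
\big|a_{\bar\imath}+\tau-\min(a_i+\tau,a_{i'})\big|\le1,\qquad
\big|b_{\bar\jmath}+\tau-\min(b_j+\tau,b_{j'})\big|\le2c+1 .
\]
The two minima are the positions of $\gamma_u(\tau)$ on $\gamma_x$ and of
$\gamma_v(\tau)$ on $\gamma_y$. Since curves are $1$-Lipschitz,
$D(p)\le\sync(u,v)+2c+2\le5c+2$. Thus $W(p,q)=O(C(c+1))$. The route has
at most $2m$ edges, and their values of $c$ sum to at most
$2\dtw(x,y)\le2m$.
\end{proof}

\begin{lem}\label{lemroute}
Given the values $\tilde D(p)$, a lightest route (if there is a route)
can be found in time $\tilde O(m^2)$.
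\end{lem}
\begin{proof}
Process the boxes in lexicographic order. Every edge leads to a later
box, so when we reach a box we know the distance $f(p)$ from $(1,1)$ to
each of its portals $p$. Each portal $q$ receives edges from at most
three boxes. For each of them we need the minimum of
\[
f(p)+\tilde D(p)+|o(p)-o(q)|
\]
over the portals $p\le q$ of that box. Splitting according to the sign of
$o(p)-o(q)$ turns this into two orthogonal range-minimum queries on the
points $(p,o(p))\in\mathbb R^3$, with weights
$f(p)+\tilde D(p)\pm o(p)$. Range trees answer these in polylogarithmic
time, after preprocessing that is nearly linear in the number of portals
of the box.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemmas \ref{lemband} and \ref{lemsync}, we can find in linear time a
path whose cost $Z$ satisfies $\dtw(x,y)\le Z\le12n\dtw(x,y)$. If $Z=0$
or both strings are single letters, we return it. Otherwise replace $d$
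by the metric $\min(d,2Z)$. This changes neither $\dtw(x,y)$ nor the cost
of any path whose new cost is at most $Z$.

For each $k=Z/2^g$ with $0\le g\le\lceil\log(12n)\rceil$, multiply all
distances by $m/k$. They are then $O(nm)$. Use Lemmas \ref{lemestimate}
and \ref{lemroute} to find a lightest route, and convert it into a
warping path by Lemma \ref{lemsound}. Return the cheapest path found,
including the initial one. The total time is $O^*(m^2)$.

One of the values $k$ satisfies $\dtw(x,y)\le k\le2\dtw(x,y)$. For this
value the rescaled DTW is at most $m$, so Lemmas \ref{lemsound} and
\ref{lemcomplete} give a path of rescaled cost $O(Cwm)$. Its cost before
rescaling is $O(Cwk)$. The approximation factor is thus at most $c_0Cw$
for an absolute constant $c_0$.

If $\alpha\ge c_0C$, take
$w=\lfloor\min(\sqrt n,\ \alpha/(c_0C))\rfloor$, so that
$m^2=O^*(n+n^2/\alpha^2)$. If $\alpha<c_0C$, then
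$n^2=O^*(n^2/\alpha^2)$ and we run the exact dynamic program.
\end{proof}

\section{A Matching Lower Bound}\label{secoracle}

In this section we show that the running time in Theorem \ref{thmmain}
cannot be improved by a polynomial factor for any $\alpha\le\sqrt n$.

\begin{thm}
Let $1\le\alpha\le n/3$. A deterministic algorithm that
$\alpha$-approximates $\dtw(x,y)$ for strings of length $n$, and that
accesses the metric only by evaluating distances, must evaluate more than
$\lfloor n/(3\alpha)\rfloor^2$ distances in the worst case. The same
holds for $\ed(x,y)$.
\end{thm}
\begin{proof}
Let $k=\lfloor n/(3\alpha)\rfloor$, and suppose that $k^2$ evaluations
always suffice. Let $x$ and $y$ consist of $2n$ distinct letters, and run
the algorithm on the metric in which all nonzero distances, including
those to $\emptyset$, equal one. Here $\dtw(x,y)=\ed(x,y)=n$, so the
output is at least $n$.

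For some $s\in\{0,\dots,k-1\}$, at most $k$ of the pairs
$\{x_i,y_{i+s}\}$ were evaluated. Lower the distance of every other pair
$\{x_i,y_{i+s}\}$ to $1/n$. These pairs are disjoint, so the result is a
metric, and the algorithm produces the same output on it. But matching
$x_i$ with $y_{i+s}$ for all $i\le n-s$, and paying one for each of the
$2s$ remaining letters, shows that both distances are now at most
$2s+k+1<3k\le n/\alpha$. The output is therefore too large.
\end{proof}

\section{A Conditional Lower Bound Over Four Letters}\label{secgbd}

In this section we consider a four-letter alphabet in which distinct
letters are at distance one. Call a pair $(A,B)$ of $K\times L$ Boolean
matrices \emph{good} if, for some $k$, the $k$-th rows of $A$ and $B$
have no common one. In the \emph{Gap Block Disjointness} problem we are
given lists $\mathcal A$ and $\mathcal B$ of $p$ matrices each. We must
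distinguish the case in which no pair in $\mathcal A\times\mathcal B$ is
good from the case in which at least a $1-(\log p)^{-10}$ fraction of the
pairs are good. We use the hypothesis of \cite{AB} as formulated in
\cite{Wang}.

\begin{hyp}\label{hypgbd}
For all $\zeta,\eta>0$ there is a constant $c$ such that no deterministic
algorithm solves Gap Block Disjointness with $K=\lceil p^\eta\rceil$ and
$L=\lceil c\log p\rceil$ in time $O(p^{2-\zeta})$.
\end{hyp}

One random pair solves the problem, so the hypothesis is best read as a
barrier to derandomization. Refuting it would imply new circuit lower
bounds \cite{AB}.

\begin{thm}\label{thmgbd}
Assume Hypothesis \ref{hypgbd}, and let $0<3\epsilon<\delta<1$. No
deterministic algorithm computes an $O(n^\epsilon)$-approximation of DTW
over four letters in time $O(n^{2-\delta})$.
\end{thm}

From \cite{AB,Wang} we take the use of long runs to force matches, the
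counting of slots to express a disjunction, and the averaging over cyclic
shifts. The saving comes from making the reduction asymmetric. We encode
good pairs by the subsequence relation, which lets a warping path skip
any matrix of $\mathcal B$ cheaply. Only $\mathcal A$ then needs to be
amplified, and we amplify it with an extractor.

\begin{lem}\label{lemsubseq}
There are linear-time maps $f,g$ from $K\times L$ Boolean matrices to
strings of length $O(KL)$ over $\{0,1,2\}$ such that $f(A)$ has no two
equal adjacent letters, and $f(A)$ is a subsequence of $g(B)$ if and only
if $(A,B)$ is good.
\end{lem}
\begin{proof}
Using products for concatenation, let
\[
u_k=1\prod_{l=1}^L\big(0^{A_{kl}}1\big),\qquad
v_k=1\prod_{l=1}^L\big(0^{1-B_{kl}}1\big),\qquad
Q=1(01)^L,\qquad Z=0^{L+1}.
\]
The word $u_k$ is always a subsequence of $Q$. Since $u_k$ and $v_k$ both
have $L+1$ ones, $u_k$ is a subsequence of $v_k$ exactly when the $k$-th
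rows have no common one. Put
\[
f_0=u_1Zu_2Z\cdots Zu_K,\qquad g_0=v_1ZQZv_2ZQZ\cdots Zv_K .
\]
Call the words $v_1,Q,v_2,\dots,v_K$ in $g_0$ the \emph{slots}
$1,\dots,2K-1$.

If $u_k$ is a subsequence of $v_k$, embed it in slot $2k-1$. Embed $u_i$
in slot $2i$ for $i<k$, and in slot $2i-2$ for $i>k$. This shows that
$f_0$ is a subsequence of $g_0$.

Conversely, suppose that $(A,B)$ is not good and that $f_0$ embeds in
$g_0$. If the first one of $u_k$ lands in slot $2k-1$ or later, then its
last one lands in slot $2k$ or later. A slot has at most $L$ zeros, so
the first one of $u_{k+1}$ then lands in slot $2k+1$ or later. By
induction the last one of $u_K$ lands beyond the last slot, a
contradiction.

Obtain $f(A)$ and $g(B)$ by inserting a $2$ after every letter of $f_0$
and $g_0$. This preserves the subsequence relation in both directions.
\end{proof}

We use the extractors of Guruswami, Umans and Vadhan \cite{GUV}. For
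every constant $\eta>0$ and all powers of two $2\le T\le P$, they give a
map $\Ext:[P]\times[D]\to[M]$, computable in time polylogarithmic in $P$,
where $D=(\log P)^{O(1)}$ and $T^{1-\eta}\le M\le T$. If $i$ is uniform
in a set of at least $T$ elements and $z$ is uniform in $[D]$, then
$\Ext(i,z)$ is within statistical distance $1/4$ of uniform.
Consequently, for every $\Gamma\subseteq[M]$ with $|\Gamma|\ge M/2$,
\begin{equation}\label{eqext}
\big|\{i\in[P]:\Ext(i,z)\notin\Gamma\text{ for all }z\in[D]\}\big|<T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmgbd}]
Suppose that such an algorithm exists. Choose $\gamma$ with
$\epsilon<\gamma/(1+\gamma)<\delta/3$, so that $0<\gamma<1/2$. Then
choose $\eta>0$ small enough that
\begin{equation}\label{eqparam}
\epsilon(1+\gamma+\eta)<\gamma-\eta,\qquad
1-(1-\eta)(1-\gamma)+(2-\delta)(1+\gamma+\eta)<2 .
\end{equation}
This is possible because both inequalities hold at $\eta=0$. Consider an
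instance of Gap Block Disjointness with $K=\lceil p^\eta\rceil$,
$L=O(\log p)$ and $p$ large. Let $P$ be a power of two in $(p/4,p/2]$,
let $H$ be a power of two in $[p^\gamma,2p^\gamma)$, and take the
extractor with $T=P/H$.

Form $\lfloor p/M\rfloor$ disjoint sublists of $\mathcal A$, each of size
$M$. We build one DTW instance for each sublist $A_1,\dots,A_M$. For
$i\in[P]$, let $\hat A_i$ be obtained by stacking the $D$ matrices
$A_{\Ext(i,z)}$ vertically. For $B\in\mathcal B$, let $\hat B$ be a stack
of $D$ copies of $B$. Then $(\hat A_i,\hat B)$ is good exactly when some
$(A_{\Ext(i,z)},B)$ is good. Let $r=p^{\eta+o(1)}$ bound the lengths of
all the words $f(\hat A_i)$ and $g(\hat B)$.

Let $F_i$ be $f(\hat A_i)$ with each letter repeated $H$ times. Let
$G_1,\dots,G_{2p}$ be the list of words $g(\hat B)$, $B\in\mathcal B$,
written twice. With a fourth letter $\#$, set
\[
x=\#\,F_1\,\#\,F_2\cdots\#\,F_P\,\#,\qquad
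y=\#^H\,G_1\,\#^H\,G_2\cdots\#^H\,G_{2p}\,\#^H .
\]
Append copies of $\#$ so that both strings have length
$n=\Theta(pHr)=p^{1+\gamma+\eta+o(1)}$.

Suppose that no pair is good. We claim that every warping path pays at
least $H$ in the rows of each $F_i$. If it pays less, then each run of
$F_i$ has a cell of cost zero on the path. The columns of these cells
strictly increase, since adjacent runs have different letters. They all
lie in a single $G_j$, since crossing $\#^H$ within the rows of $F_i$
costs at least $H$. So $f(\hat A_i)$ is a subsequence of $G_j$,
contradicting Lemma \ref{lemsubseq}. Hence $\dtw(x,y)\ge PH$ for every
sublist.

Suppose instead that almost all pairs are good. The sublists cover at
least half of $\mathcal A$, so for one of them at least $3/4$ of the
pairs with $\mathcal B$ are good. Then at least $p/2\ge P$ matrices of
$\mathcal B$ are each good with at least half of this sublist. Fix $P$ of
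them. By \eqref{eqext}, each $\hat B$ among them is good with all but at
most $P/H$ of the $\hat A_i$. Average over the $P$ cyclic shifts of these
matrices, each of which appears in order in the doubled list. We obtain
indices $j_1<\dots<j_P$ such that $f(\hat A_i)$ is a subsequence of
$G_{j_i}$ for all but at most $P/H$ values of $i$.

Build a warping path by handling $i=1,\dots,P$ in turn. While $x$ waits
on the $\#$ before $F_i$, advance $y$ to the last $\#$ before $G_{j_i}$.
If $f(\hat A_i)$ is not a subsequence of $G_{j_i}$, advance $x$ to its
next $\#$ while $y$ waits, at cost at most $Hr$. Otherwise advance $y$
through $G_{j_i}$. Match each letter used by the embedding with the whole
corresponding run of $F_i$, and let $x$ wait on the other letters. Then
step to the next $\#$ in both strings. After $i=P$, advance $y$ and then
$x$ to their ends. Apart from the skipped words $F_i$, this path pays at
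most one for each letter of $y$ other than $\#$. Hence
\[
\dtw(x,y)\le2pr+(P/H)\cdot Hr\le3pr .
\]

The ratio between the two bounds is $p^{\gamma-\eta-o(1)}$. By the first
inequality in \eqref{eqparam}, an $O(n^\epsilon)$-approximation
distinguishes them. The total time, including the construction of the
instances, is $O((p/M)\,n^{2-\delta})$. Since
$M=\Omega(p^{(1-\eta)(1-\gamma)})$, the second inequality makes this
$O(p^{2-\zeta})$ for some $\zeta>0$ that does not depend on the constant
in $L$. This contradicts Hypothesis \ref{hypgbd}.
\end{proof}

\end{document}
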